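\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\eps{\varepsilon}
\newcommand\wT{\widetilde T}
\newcommand\wU{\widetilde U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ch}{\operatorname{Ch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A quantitative Mazur--Ulam property]{A quantitative Mazur--Ulam property for Banach spaces and uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tingley's problem, the Mazur--Ulam property, $\eps$-isometries, stability, uniform algebras}
\subjclass[2020]{46B04, 46B20, 46J10}

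\begin{abstract}
We prove that the homogeneous extension of an $\eps$-isometry between the unit spheres of two Banach spaces is isometric and additive on the unit ball up to an error $C(\log(1/\eps))^{-1/42}$, where $C$ is an absolute constant. If the first space is a uniform algebra, the error is at most $C\eps$, and this order is optimal.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Tingley \cite{tingley} asked in 1987 whether every surjective isometry between the unit spheres of two Banach spaces extends to a real-linear isometry. In the terminology of Cheng and Dong \cite{chengdong}, a space has the Mazur--Ulam property if the answer is positive for it and for every real target space. Mori and Ozawa \cite{moriozawa} established this property for unital $C^*$-algebras, and Banakh \cite{banakh} for two-dimensional spaces. Hatori, Oi and Shindo Togashi \cite{HOST} solved the problem for a pair of uniform algebras. Hatori \cite{hatori} then allowed the target to be any complex Banach space, and conjectured that real targets can be allowed too; see \cite{cchmp} for commutative JB$^*$-triples. In September 2026 OpenAI \cite{openai} solved Tingley's problem for all Banach spaces, which settles that conjecture as well.

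These theorems assume that distances are preserved exactly. For maps between whole spaces the effect of an error $\eps$ is well understood, by the work of Gevirtz \cite{gevirtz} and of Omladi\v c and \v Semrl \cite{os}. Less is known for spheres. Approximate isometries between them are considered by Liu and Zhang \cite{liuzhang}, and Vestfrid \cite{vestfrid} approximates $\eps$-isometries of the spheres of $\ell_2^n$ and $\ell_\infty^n$ by linear isometries. An ultraproduct argument based on \cite{openai} shows that the homogeneous extension of an $\eps$-isometry is nearly isometric on the unit ball when $\eps$ is small, but it gives no rate. We know of no earlier explicit rate for general Banach spaces or for uniform algebras.

In this paper we give both. Let $T$ be a map between unit spheres which changes distances by at most $\eps$ and has $\eps$-dense range. Theorem \ref{main} says that, for arbitrary Banach spaces, the homogeneous extension of $T$ is isometric and additive on the unit ball up to $C(\log(1/\eps))^{-1/42}$. Letting $\eps\to0$ recovers the theorem of \cite{openai}, which we do not use. Theorem \ref{uniform} says that, for a uniform algebra and any real target, the error is at most $C\eps$. This is the optimal quantitative form of the main theorem of \cite{hatori}. In both results the constant is independent of the spaces. We do not know whether the linear rate holds for all Banach spaces.

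The proof of Theorem \ref{main} follows the strategy of \cite{openai}. From that paper we take the maximal defect, the return map on directions, the propagation of extremality through common supporting functionals, and the comparison of secants along two chords. There the chords are aligned exactly, by means of an ultrapower and Darbo's fixed point theorem. We replace this step by a finite iteration of controlled length, together with a planar inequality which does not require alignment. The proof of Theorem \ref{uniform} is independent of this and rests on peaking functions, as do \cite{HOST,hatori}.

\section{How far is a homogeneous extension from being linear?}\label{sec2}

All Banach spaces are nonzero, and complex spaces are regarded as real ones. We write $S(X)$ and $B(X)$ for the unit sphere and the closed unit ball of $X$, and $\T$ for the unit circle in $\C$. The letter $C$ denotes absolute constants, and $O(s)$ denotes a scalar or vector of norm at most $Cs$.

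\begin{definition}
The \emph{distortion} of $T:S(X)\to S(Y)$ is the supremum of $\bigl|\|Ta-Tb\|-\|a-b\|\bigr|$ over $a,b\in S(X)$. We call $T$ an \emph{$\eps$-isometry} if its distortion is at most $\eps$ and every point of $S(Y)$ has distance at most $\eps$ from $T(S(X))$. The \emph{homogeneous extension} of $T$ is given by $\wT(ra)=rTa$ for $r\ge0$ and $a\in S(X)$. We put
\begin{align*}
M(T)&=\sup_{a,b\in B(X)}\bigl|\|\wT a-\wT b\|-\|a-b\|\bigr|,\\
J(T)&=\sup_{a,b\in B(X)}\|\wT(a+b)-\wT a-\wT b\|.
\end{align*}
\end{definition}

Thus $\wT$ is a real-linear isometry exactly when $M(T)=J(T)=0$. Since $M(T)\le2$ and $J(T)\le4$, we may always assume that $\eps$ is smaller than a suitable absolute constant. We do not assume that $T$ is continuous, injective or odd. The first lemma provides continuity.

\begin{definition}
A pair of continuous maps $T:S(X)\to S(Y)$ and $U:S(Y)\to S(X)$ is \emph{$\eps$-regular} if both have distortion at most $\eps$, and $\|UTa-a\|\le\eps$ and $\|TUy-y\|\le\eps$ for all $a\in S(X)$ and $y\in S(Y)$.
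\end{definition}

\begin{lemma}\label{regular}
Let $T$ be an $\eps$-isometry with $0<\eps<1/10$. There is a $30\eps$-regular pair $(T_1,U)$ such that $\|T_1a-Ta\|\le4\eps$ for all $a\in S(X)$.
\end{lemma}
\begin{proof}
For $y\in S(Y)$ choose $U_0y\in S(X)$ with $\|TU_0y-y\|\le2\eps$. The distortion of $U_0$ is at most $5\eps$. Take a locally finite partition of unity $(\varphi_i)$ on $S(X)$ subordinate to the open balls of radius $\eps$, with centres $a_i\in S(X)$. The vector $\sum\varphi_i(a)Ta_i$ is within $2\eps$ of $Ta$, so its normalization $T_1a$ is within $4\eps$ of $Ta$. The same construction gives a continuous $U$ within $12\eps$ of $U_0$. The distortions of $T_1$ and $U$ are at most $9\eps$ and $29\eps$. Also $\|T_1Uy-y\|\le19\eps$, and hence $\|UT_1a-a\|\le28\eps$.
\end{proof}

Passing from $T$ to $T_1$ changes $M(T)$ and $J(T)$ by $O(\eps)$, so it suffices to study regular pairs. The next lemma reduces $J(T)$ to $M(T)$. It is a quantitative form of the reflection argument of Vogt \cite{vogt} and V\"ais\"al\"a \cite{vaisala}.

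\begin{lemma}\label{additive}
If $(T,U)$ is $\eps$-regular and $0<\max\{\eps,M(T)\}\le\mu\le1/2$, then $J(T)\le C\mu\log(1/\mu)$.
\end{lemma}
\begin{proof}
We may assume that $\mu$ is small. On a ball of any fixed radius, $\wT$ and $\wU$ preserve distances and are mutually inverse up to $O(\mu)$. Fix $a,b\in B(X)$ and put
\[
m=(a+b)/2,\qquad \sigma v=a+b-v,\qquad \rho v=\wU(\wT a+\wT b-\wT v).
\]
On such a ball $\rho$ preserves distances up to $O(\mu)$, and $\rho\rho v=v+O(\mu)$. Moreover $\rho\sigma a=a+O(\mu)$. Let $m_k=(\rho\sigma)^km$. By induction, $\|m_k-a\|\le2$ for $k\le1/(C\mu)$. In this range $\rho\sigma(\sigma m_j)=\rho\rho\sigma m_{j-1}=\sigma m_{j-1}+O(\mu)$, and so
\[
\|m_{i+1}-\sigma m_{j-1}\|=\|m_i-\sigma m_j\|+O(\mu).
\]
Using this $k$ times, starting from $i=j=k$, we get
\[
\|m_{2k}-m\|=\|m_k-\sigma m_k\|+O(k\mu)=2\|m_k-m\|+O(k\mu).
\]
Let $2^n$ be the largest power of $2$ in the range. Then
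\[
\|m_1-m\|\le2^{-n}\|m_{2^n}-m\|+O(n\mu)=O(\mu\log(1/\mu)).
\]
Finally, $\|m_1-m\|=\|\wT a+\wT b-2\wT m\|+O(\mu)$ and $2\wT m=\wT(a+b)$.
\end{proof}

It remains to estimate $M=M(T)$, and the plan is as follows. We fix a point inside $B(X)$ at which $M$ is nearly attained and consider the chords through it. A return map sends a nearly extremal direction to another one. Section \ref{sec3} implies that this map always lowers one of five convex functions by an amount of order $M^4$. In Section \ref{sec4} we show that such a descent must stop after $O(M^{-40})$ steps. The only way it can stop is that the accumulated error, which starts at the size of $\eps$, has become large.

\section{An inequality for two seminorms on the plane}\label{sec3}

In this section $0<M\le2$, $0<t<1$ and $\alpha,\beta>0$. We write
\[
\delta=1-t,\qquad \alpha_+=\alpha+M,\qquad\beta_+=\beta+M,\qquad d=\alpha+\beta+M.
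\]
For $c>0$ and $s\in\R$ put $e=ct-s$ and
\[
E(c,s)=
\begin{cases}
\infty,& e<0,\\
0,& e=0\text{ or }e=c,\\
M\max\{c,e\},&\text{otherwise}.
\end{cases}
\]
In particular $E(1,t)=E(1,-\delta)=0$. Let $\Sigma(\alpha,\beta)$ be the list of the five pairs
\[
(1,t),\quad(1,-\delta),\quad(\beta_+/\alpha,-t),\quad(\beta_+/\alpha,\delta),\quad(\beta/\alpha_+,\delta),
\]
and define $\Sigma(\beta,\alpha)$ by interchanging $\alpha$ and $\beta$.

\begin{lemma}\label{plane}
Let $N,N'$ be seminorms on $\R^2$ which take the value $1$ at $(1,0)$ and at $(0,1)$, and suppose that $N(\alpha,t)=N'(\beta,t)=1$. Let $0\le\sigma\le M/2$ and $d\le2+\sigma$, and assume that
\begin{align}
N'(c\alpha_+,-s)&\le N(c\alpha,s)+E(c,s)+\sigma,&&(c,s)\in\Sigma(\alpha,\beta),\label{one}\\
N(c\beta_+,-s)&\le N'(c\beta,s)+E(c,s)+\sigma,&&(c,s)\in\Sigma(\beta,\alpha).\label{two}
\end{align}
Then $\sigma\ge c_0M^3$, where $c_0>0$ is an absolute constant.
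\end{lemma}
\begin{proof}
The hypotheses are symmetric in $(N,\alpha)$ and $(N',\beta)$. We have $d\le3$ and $\alpha_+\beta_+-\alpha\beta=Md$. For $L=N$ or $N'$, convexity gives
\begin{equation}\label{secant}
\frac{L(r_0,s)-|s|}{r_0}\le\frac{L(r_2,s)-L(r_1,s)}{r_2-r_1},\qquad 0<r_0\le r_1<r_2.
\end{equation}
Put $P=N(\alpha,-\delta)$ and $P'=N'(\beta,-\delta)$. By \eqref{one} at $(1,-\delta)$,
\begin{equation}\label{triangle}
N'(\alpha_+,\delta)\le P+\sigma,\qquad\text{hence}\qquad d=N'(d,0)\le P+P'+\sigma.
\end{equation}
We derive three estimates from \eqref{secant}.

First, \eqref{two} at $(1,t)$ and \eqref{one} at $(\beta_+/\alpha,-t)$ give
\[
N'(\alpha_+\beta_+/\alpha,t)\le1+M\max\{\beta_+,td\}/\alpha+2\sigma.
\]
Take $L=N'$, $s=t$, $r_0=r_1=\beta$ and $r_2=\alpha_+\beta_+/\alpha$, so that $r_2-r_1=Md/\alpha$. We obtain
\begin{equation}\label{est1}
\delta\le\beta\max\{\beta_+,td\}/d+O(\sigma/M).
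\end{equation}

Second, suppose that $td\ge\beta_+$, which means that $\delta\beta_+\le t\alpha$. Then \eqref{triangle} and \eqref{two} at $(\alpha/\beta_+,\delta)$ give
\[
N'(\alpha_+,\delta)\le N'(\alpha\beta/\beta_+,\delta)+M\alpha/\beta_++2\sigma.
\]
Take $L=N'$, $s=\delta$, $r_0=\beta\delta/t$, $r_1=\alpha\beta/\beta_+$ and $r_2=\alpha_+$. Here $N'(r_0,\delta)=\delta/t$, so the left side of \eqref{secant} is $\delta/\beta$. As $r_2-r_1=Md/\beta_+$, we obtain
\begin{equation}\label{est2}
\delta\le\alpha\beta/d+O(\sigma/M)\qquad\text{if }td\ge\beta_+.
\end{equation}

Third, suppose that $td\ge\beta$. Then \eqref{two} at $(\alpha_+/\beta,\delta)$ and \eqref{triangle} give
\[
N(\alpha_+\beta_+/\beta,-\delta)\le P+M\alpha_+/\beta+2\sigma.
\]
Taking $L=N$, $s=-\delta$, $r_0=r_1=\alpha$ and $r_2=\alpha+Md/\beta$ we obtain the first of the following two estimates. The second follows by symmetry.
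\begin{align}
P&\le\delta+\alpha\alpha_+/d+O(\sigma/M)\qquad\text{if }td\ge\beta,\label{est3}\\
P'&\le\delta+\beta\beta_+/d+O(\sigma/M)\qquad\text{if }td\ge\alpha.\label{est4}
\end{align}
By symmetry we may assume from now on that $\beta\le\alpha$.

\emph{Case 1: $td\ge\alpha$.} We have $d^2=\alpha\alpha_++\beta\beta_++\alpha\beta+\alpha_+\beta_+$. Thus \eqref{triangle}, \eqref{est3} and \eqref{est4} give
\[
\alpha\beta+\alpha_+\beta_+\le2\delta d+O(\sigma/M).
\]
By \eqref{est1} if $td\le\beta_+$, and by \eqref{est2} otherwise,
\[
\delta d\le\beta\max\{\alpha,\beta_+\}+O(\sigma/M).
\]
But $\alpha\beta+\alpha_+\beta_+$ exceeds $2\alpha\beta$ by $Md\ge M^2$, and it is at least $\beta^2+\beta_+^2=2\beta\beta_++M^2$. Hence $M^2\le C\sigma/M$.

\emph{Case 2: $td<\alpha$ and $td\le\beta_+$.} Now $\delta d>\beta_+$, so \eqref{est1} gives $\beta_+(1-\beta)\le C\sigma/M$. Since $2\beta+M\le d\le2+M/2$, we have $1-\beta\ge M/4$. As $\beta_+\ge M$, again $M^2\le C\sigma/M$.

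\emph{Case 3: $\beta_+<td<\alpha$.} Here $t>M/3$, and \eqref{est1} gives $\delta\le t\beta+O(\sigma/M)$. By \eqref{one} at $(1,t)$ we have $N'(\alpha_+,-t)\le1+\sigma$. The identity
\[
(\beta,-\delta)=\frac{\beta}{td}\,(\alpha_+,-t)-\frac{\alpha_+-td}{td}\,(\beta,t)
\]
then yields $P'\le\delta/t+\sigma\le\beta+O(\sigma/M^2)$. Together with \eqref{triangle} and \eqref{est3} this gives $\alpha_+\le\delta+\alpha\alpha_+/d+O(\sigma/M^2)$. Therefore
\[
\alpha_+\beta_+/d\le\delta+O(\sigma/M^2)\le\alpha\beta/d+O(\sigma/M^2),
\]
where the last step uses $t<\alpha/d$. Hence $M\le C\sigma/M^2$.
\end{proof}

\section{An explicit modulus for all Banach spaces}\label{sec4}

Let $(T,U)$ be an $\eps$-regular pair and $M=M(T)$. Through Lemma \ref{flat} we assume that $0<\eps\le M/4$. By homogeneity $M$ is the supremum of $\bigl|\|Tx-tTy\|-\|x-ty\|\bigr|$ over $x,y\in S(X)$ and $0\le t\le1$. Fix $y$, $t$ and $x_0$ at which this quantity is at least $M-\eps$, and put
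\[
a=ty,\qquad b=tTy,\qquad D(x)=\|Tx-b\|-\|x-a\|\quad(x\in S(X)).
\]
Then $|D|\le M$ and $|D(x_0)|\ge M-\eps$, so $t>0$. Comparison with $t=1$ gives $|D|\le2\delta+\eps$, where $\delta=1-t$. Hence $\delta\ge M/4$, and the distances from $a$ and $b$ to points of the respective spheres lie in $[M/4,2]$.

We define the return map $G:S(X)\to S(X)$ as in \cite{openai}. For $u\in S(X)$ let $\alpha,\beta>0$ and $x,v,z',z$ be determined successively by
\[
x=a+\alpha u\in S(X),\quad v=\frac{Tx-b}{\|Tx-b\|},\quad z'=b-\beta v\in S(Y),\quad z=Uz',
\]
and put $Gu=(a-z)/\|a-z\|$. All of these depend continuously on $u$. We use the notation $\alpha_+,\beta_+,d,E,\Sigma$ of Section \ref{sec3}. For $\eta\ge\eps$ we call $u$ \emph{$\eta$-extremal} if $D(x)\ge M-\eta$.

\begin{lemma}\label{return}
If $u$ is $\eta$-extremal, then
\[
\bigl|\|Tx-b\|-\alpha_+\bigr|\le\eta,\qquad\bigl|\|a-z\|-\beta_+\bigr|\le3\eta,\qquad d\le2+\eta,
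\]
and $D(z)\le-M+4\eta$. Moreover there is $\phi\in S(X^*)$ such that $\phi(u)$ and $\phi(Gu)$ are both at least $1-16\eta/M$.
\end{lemma}
\begin{proof}
The first estimate holds because $\|Tx-b\|=\alpha+D(x)$. Since $b$ lies between $Tx$ and $z'$, we get $2\ge\|Tx-z'\|\ge d-\eta$. As $\|Tz-z'\|\le\eps$, it follows that $\|x-z\|\ge d-3\eta$. Hence
\[
\beta_+-3\eta\le\|a-z\|\le\|Tz-b\|+M\le\beta_++\eps,
\]
and $D(z)\le\beta+\eps-(\beta_+-3\eta)\le-M+4\eta$. Let $\phi\in S(X^*)$ norm the vector $x-z=\alpha u+\|a-z\|Gu$. Then
\[
\alpha(1-\phi(u))+\|a-z\|(1-\phi(Gu))=\alpha+\|a-z\|-\|x-z\|\le4\eta,
\]
and both coefficients on the left are at least $M/4$.
\end{proof}

For $w\in B(X)$ and $-1\le s\le1$ put
\[
g(w,s)=\|(1-|s|)w+sy\|.
\]
This function takes values in $[0,1]$, is convex and $1$-Lipschitz in $w$, and is $2$-Lipschitz in $s$. If $(c,s)$ is the $j$th pair of $\Sigma(\beta,\alpha)$, we define $\lambda_j>0$ and $s_j\in[-1,1]$ by
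\[
(c\beta_+,-s)=\lambda_j(1-|s_j|,s_j).
\]
Thus $s_1,\dots,s_5$ are continuous functions of $u$.

\begin{lemma}\label{descent}
There is an absolute constant $0<c_1<1/16$ with the following property. If $\kappa=c_1M^4\ge\eps$ and $u$ is $\kappa$-extremal, then
\[
g(Gu,s_j)\le g(u,s_j)-\kappa\qquad\text{for some }j.
\]
\end{lemma}
\begin{proof}
Suppose not. We apply Lemma \ref{plane} to
\[
N(r,s)=\|ru+sy\|,\qquad N'(r,s)=\|rv-sTy\|,
\]
which satisfy $N(\alpha,t)=N'(\beta,t)=1$. Let $(c,s)$ be in one of the two lists, with $e=ct-s\ge0$. Then $c=O(1/M)$. For every $x_1\in S(X)$, the numbers $\|cx_1-ey\|$ and $\|cTx_1-eTy\|$ differ by at most $E(c,s)+c\eps$. We have
\[
cx-ey=c\alpha u+sy,\qquad cTx-eTy=c\|Tx-b\|v+sTy.
\]
By Lemma \ref{return}, \eqref{one} therefore holds with an error $O(\kappa/M)$. Similarly
\[
ey-cz=c\|a-z\|Gu-sy,\qquad eTy-cz'=c\beta v-sTy,
\]
and $\|Tz-z'\|\le\eps$, so that
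\[
\|c\beta_+Gu-sy\|\le N'(c\beta,s)+E(c,s)+O(\kappa/M).
\]
For the $j$th pair of $\Sigma(\beta,\alpha)$ our supposition gives
\[
N(c\beta_+,-s)\le\|c\beta_+Gu-sy\|+\lambda_j\kappa,
\]
and $\lambda_j=O(1/M)$. Thus \eqref{one}, \eqref{two} and $d\le2+\sigma$ hold with $\sigma=C\kappa/M=Cc_1M^3$, where $C$ does not depend on $c_1$. If $c_1$ is small, then $\sigma\le M/2$ and $\sigma<c_0M^3$. This contradicts Lemma \ref{plane}.
\end{proof}

\begin{definition}
Let $\eta\ge\eps$. A finite set $W\subset S(X)$ is \emph{$\eta$-flat} if there are $\phi\in S(X^*)$ and $z_0\in S(X)$ such that $\phi\ge1-\eta$ on $W$ and
\[
\phi(a-z_0)\ge(1-\eta)\|a-z_0\|,\qquad D(z_0)\le-M+\eta.
\]
\end{definition}

\begin{lemma}\label{flat}
{\rm(i)} There is $w_0\in S(X)$ such that $\{w_0\}$ is $4\eps$-flat.

{\rm(ii)} Let $W$ be $\eta$-flat with $\eta<1$, let $w$ be a convex combination of its points, and put $\hat w=w/\|w\|$. Then $\|w-\hat w\|\le\eta$ and $\hat w$ is $6\eta$-extremal. If every point of $W$ has coefficient at least $\theta>0$ in $w$, then $W\cup\{G\hat w\}$ is $100\eta/(M\theta)$-flat.
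\end{lemma}
\begin{proof}
(i) If $D(x_0)<0$, put $z_0=x_0$. Otherwise the direction of $x_0-a$ is $\eps$-extremal, and we let $z_0$ be the corresponding point $z$. In both cases $D(z_0)\le-M+4\eps$. Take $w_0=(a-z_0)/\|a-z_0\|$ and a functional norming it.

(ii) We have $\|w\|\ge\phi(w)\ge1-\eta$, so $\|w-\hat w\|\le\eta$ and $\phi(\hat w)\ge1-\eta$. Let $x=a+\alpha\hat w\in S(X)$. Applying $\phi$ gives $\|x-z_0\|\ge\alpha+\|a-z_0\|-4\eta$. Hence
\[
\|Tx-b\|\ge\|x-z_0\|-\eps-\|Tz_0-b\|\ge\alpha-D(z_0)-5\eta\ge\alpha+M-6\eta.
\]
So $\hat w$ is $6\eta$-extremal. By Lemma \ref{return} the corresponding point $z$ satisfies $D(z)\le-M+24\eta$, and some $\psi\in S(X^*)$ is at least $1-96\eta/M$ at $\hat w$ and at $G\hat w$. Then $\psi(w)\ge1-100\eta/M$. Since $\psi\le1$ on $W$, it follows that $\psi\ge1-100\eta/(M\theta)$ on $W$. Thus $\psi$ and $z$ witness the asserted flatness.
\end{proof}

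We shall use Ky Fan's inequality \cite{fan} in the following form. Let $Q$ be a nonempty compact convex subset of a normed space. If $\Phi:Q\times Q\to\R$ is continuous in the first variable, concave in the second, and zero on the diagonal, then there is $w\in Q$ with $\Phi(w,w')\le0$ for all $w'\in Q$.

\begin{prop}\label{iteration}
If $(T,U)$ is $\eps$-regular, $\eps>0$ and $M=M(T)>0$, then
\[
\log(1/\eps)\le CM^{-40}\log(4/M).
\]
\end{prop}
\begin{proof}
This is clear if $\eps>M/4$, so we may use the preceding lemmas. Let $\kappa=c_1M^4$. Let $\Xi$ be the set of pairs $\xi=(\nu,s)$, where $\nu\in\R^5$ is a probability vector and $s\in[-1,1]^5$. Put
\[
\Lambda_\xi(w)=\sum_{j=1}^5\nu_j\,g(w,s_j),\qquad w\in B(X).
\]
These functions are convex and $1$-Lipschitz, with values in $[0,1]$. Since $\Xi$ has dimension $9$, we can divide it into $\ell=O(\kappa^{-9})$ cells so that $|\Lambda_\xi-\Lambda_{\xi'}|\le\kappa/20$ whenever $\xi$ and $\xi'$ lie in one cell. Let $n$ be the least integer greater than $\ell(1+4/\kappa)$, and put
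\[
\theta=\frac{\kappa}{20n},\qquad\eta_k=4\eps\Bigl(\frac{100}{M\theta}\Bigr)^k.
\]
We claim that $\eta_n>\kappa/20$. As $n=O(M^{-40})$, taking logarithms then proves the proposition.

Suppose that $\eta_n\le\kappa/20$. For a $\kappa$-extremal $u$ define $\xi(u)\in\Xi$ by taking $s_j=s_j(u)$, and $\nu_j$ proportional to
\[
\max\{g(u,s_j)-g(Gu,s_j)-\kappa/2,\ 0\}.
\]
By Lemma \ref{descent} these five numbers are not all zero. Hence $\xi(u)$ is continuous on the set of $\kappa$-extremal vectors, and
\begin{equation}\label{drop}
\Lambda_{\xi(u)}(Gu)\le\Lambda_{\xi(u)}(u)-\kappa/2.
\end{equation}

We construct $w_0,\dots,w_n$ such that $\{w_0,\dots,w_k\}$ is $\eta_k$-flat for each $k$. Lemma \ref{flat}(i) gives $w_0$. Given $w_0,\dots,w_k$ with $k<n$, let $Q$ be the set of their convex combinations with all coefficients at least $\theta$. Each $w_i$ is within $\kappa/10$ of $Q$. By Lemma \ref{flat}(ii), $\hat w$ is $\kappa$-extremal and $\|w-\hat w\|\le\kappa/20$ for every $w\in Q$. Apply Ky Fan's inequality to
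\[
\Phi(w,w')=\Lambda_{\xi(\hat w)}(w)-\Lambda_{\xi(\hat w)}(w').
\]
We get $w\in Q$ which minimizes $\Lambda_{\xi(\hat w)}$ over $Q$. Put $\xi_k=\xi(\hat w)$ and $w_{k+1}=G\hat w$. The enlarged set is $\eta_{k+1}$-flat by Lemma \ref{flat}(ii), and \eqref{drop} gives
\[
\Lambda_{\xi_k}(w_{k+1})\le\Lambda_{\xi_k}(w)-\frac{9\kappa}{20}\le\min_{i\le k}\Lambda_{\xi_k}(w_i)-\frac{7\kappa}{20}.
\]

If $l<k$ and $\xi_l,\xi_k$ lie in one cell, it follows that
\[
\Lambda_{\xi_k}(w_{k+1})\le\Lambda_{\xi_l}(w_{l+1})-\kappa/4.
\]
These values lie in $[0,1]$, so each cell contains $\xi_k$ for at most $1+4/\kappa$ indices $k$. This contradicts the choice of $n$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all Banach spaces $X,Y$, all $0<\eps\le1/2$ and every $\eps$-isometry $T:S(X)\to S(Y)$,
\[
M(T)+J(T)\le C\Bigl(\log\frac1\eps\Bigr)^{-1/42}.
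\]
\end{theorem}
\begin{proof}
By Lemma \ref{regular} we may assume that $\eps$ is small and that $T$ belongs to an $\eps$-regular pair. Proposition \ref{iteration} gives $\max\{\eps,M(T)\}\le\mu$, where $\mu=C(\log(1/\eps))^{-1/41}$. By Lemma \ref{additive}, $J(T)\le C\mu\log(1/\mu)\le C\mu^{41/42}$.
\end{proof}

\section{The case of a uniform algebra}\label{sec5}

Let $A$ be a uniform algebra on a compact Hausdorff space $K$, with Choquet boundary $\ch(A)$. We need two standard facts \cite[Chapter 2]{br}. First, $\|f\|=\sup_{\ch(A)}|f|$ for every $f\in A$. Second, if $x\in\ch(A)$, $V$ is a neighbourhood of $x$ and $r>0$, then some $u\in A$ satisfies $\|u\|=u(x)=1$ and $|u|\le r$ outside $V$.

Through Proposition \ref{functional} we fix $x\in\ch(A)$, a real Banach space $Y$, a small $\eps>0$, and an $\eps$-regular pair $T:S(A)\to S(Y)$, $U:S(Y)\to S(A)$.

\begin{definition}
A function $h\in A$ is \emph{adapted} to a finite set $\mathcal F\subset S(A)$ if $\|h\|=h(x)=1$, all values of $h$ are within $\eps$ of $[0,1]$, and there is a neighbourhood $V$ of $x$ such that $|h|\le\eps$ outside $V$ and $|f-f(x)|\le\eps$ on $V$ for all $f\in\mathcal F$.
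\end{definition}

\begin{lemma}\label{peak}
Every finite subset of $S(A)$ has an adapted function. If $h$ is adapted to $f\in S(A)$ and $\gamma\in\T$, then
\begin{equation}\label{upper}
\|f-\gamma h\|\le\max\{|f(x)-\gamma|,1\}+2\eps.
\end{equation}
Moreover there is $f_\gamma\in S(A)$ such that
\begin{equation}\label{push}
f_\gamma(x)=\gamma+O(\eps),\qquad\|f-f_\gamma\|\le|f(x)-\gamma|+O(\eps).
\end{equation}
\end{lemma}
\begin{proof}
We use Bishop's averaging argument. Choose an open $V_1=V$ on which the given functions are within $\eps$ of their values at $x$. Inductively choose $u_j$ with $\|u_j\|=u_j(x)=1$ and $|u_j|\le\eps/2$ outside $V_j$, and put $V_{j+1}=V_j\cap\{|u_j-1|<\eps/2\}$. At each point of $K$, all but at most one of the $u_j$ are within $\eps/2$ of $0$ or $1$. So the mean $h$ of $u_1,\dots,u_n$ is adapted if $n\ge2/\eps$.

Outside $V$ we have $|f-\gamma h|\le1+\eps$. At a point of $V$ we have $|f-\gamma h|\le|f(x)-s\gamma|+2\eps$ for some $s\in[0,1]$. Convexity in $s$ gives \eqref{upper}. In the same way $f+(\gamma-f(x))h$ has norm at most $1+3\eps$. Its value at $x$ is $\gamma$, and its normalization satisfies \eqref{push}.
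\end{proof}

\begin{lemma}\label{odd}
For all $f\in S(A)$ and $y\in S(Y)$ we have $T(-f)=-Tf+O(\eps)$ and $U(-y)=-Uy+O(\eps)$.
\end{lemma}
\begin{proof}
Put $If=U(-Tf)$. This map has distortion $O(\eps)$, and
\[
\|If-g\|=\|Tf+Tg\|+O(\eps)=\|f-Ig\|+O(\eps),\qquad f,g\in S(A).
\]
In particular $\|Ig-g\|=2+O(\eps)$. Let $\zeta=f(x)$ and $\xi=-(If)(x)$. It suffices to show that $\xi=\zeta+O(\eps)$. Indeed, $x\in\ch(A)$ is arbitrary, so this gives $If=-f+O(\eps)$, and both assertions follow.

Suppose first that $\zeta=\gamma_0+O(\eps)$ with $\gamma_0\in\T$. Let $h$ be adapted to $f$ and $If$, and let $\gamma\in\T$. Choose $k\in K$ at which $|\gamma h-I(\gamma h)|\ge2-O(\eps)$, and put $\omega=-I(\gamma h)(k)$. Then $k\in V$ and $h(k)=1+O(\eps)$. Thus $|\gamma+\omega|\ge2-O(\eps)$, so that $|\omega|=1+O(\eps)$ and $\omega-\gamma=O(\sqrt\eps)$. Evaluating $f-I(\gamma h)$ and $If-I(\gamma h)$ at $k$, and using \eqref{upper}, we get
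\begin{align*}
|\zeta+\omega|&\le\|If-\gamma h\|+O(\eps)\le\max\{|\xi+\gamma|,1\}+O(\eps),\\
|\xi-\omega|&\le\|f-\gamma h\|+O(\eps)\le\max\{|\zeta-\gamma|,1\}+O(\eps).
\end{align*}
For $\gamma=\gamma_0$ the first line gives $|\xi+\gamma_0|\ge2-O(\eps)$. Hence $\re(\bar\gamma_0\xi)=1+O(\eps)$ and $\zeta-\xi=O(\sqrt\eps)$. For $\gamma=\pm i\gamma_0$ both maxima are therefore given by their first entries. Squaring and adding the two lines, we find
\[
\re\bigl((\bar\omega+\bar\gamma)(\zeta-\xi)\bigr)\le C\eps.
\]
Since $|\omega-\gamma||\zeta-\xi|=O(\eps)$, this gives $\re(\bar\gamma(\zeta-\xi))\le C\eps$ for both signs. So $\im(\bar\gamma_0\xi)=O(\eps)$, and $\xi=\zeta+O(\eps)$.

In general choose $\gamma\in\T$ such that $\zeta$ lies on the segment from $\xi$ to $\gamma$, and take $f_\gamma$ as in \eqref{push}. By the first case $(If_\gamma)(x)=-\gamma+O(\eps)$. Hence
\[
|\xi-\zeta|+|\zeta-\gamma|=|\xi-\gamma|\le\|If-If_\gamma\|+O(\eps)\le|\zeta-\gamma|+O(\eps).\qedhere
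\]
\end{proof}

Define $\pi:Y\to\C$ by $\pi(y)=(\wU y)(x)$. This map is continuous and positively homogeneous, and $|\pi(\wT f)-f(x)|\le\eps\|f\|$ for $f\in A$.

\begin{lemma}\label{seminorm}
There is a seminorm $p$ on $Y$ with $p(y)=|\pi(y)|+O(\eps\|y\|)$ for all $y\in Y$.
\end{lemma}
\begin{proof}
Let $y=\sum\lambda_iy_i$ be a nonzero convex combination of points of $S(Y)$. Write $s=\|y\|$, $f=U(y/s)$ and $f(x)=r\gamma$ with $r\ge0$ and $\gamma\in\T$. Take $f_\gamma$ as in \eqref{push}, so that $\|y-sTf_\gamma\|\le s(1-r)+O(\eps)$. Let $h$ be adapted to all the $Uy_i$, and put $y_0=-T(-\gamma h)$. Evaluation at $x$ gives $\|f_\gamma+\gamma h\|\ge2-O(\eps)$. So $\|Tf_\gamma+y_0\|\ge2-O(\eps)$, whence $\|sTf_\gamma+y_0\|\ge1+s-O(\eps)$. Therefore
\[
\|y+y_0\|\ge1+sr-O(\eps)=1+|\pi(y)|-O(\eps).
\]
On the other hand $\|y_i+y_0\|\le1+|\pi(y_i)|+O(\eps)$ by \eqref{upper}. Thus $|\pi(y)|\le\sum\lambda_i|\pi(y_i)|+C\eps$. By homogeneity,
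\[
\Bigl|\pi\Bigl(\sum y_i\Bigr)\Bigr|\le\sum\bigl(|\pi(y_i)|+C\eps\|y_i\|\bigr)
\]
for every finite family in $Y$. Let $p_0(y)$ be the infimum of the right side over all decompositions $y=\sum y_i$. Then $p_0$ is sublinear and $|\pi(y)|\le p_0(y)\le|\pi(y)|+C\eps\|y\|$. By Lemma \ref{odd} we may take $p(y)=\max\{p_0(y),p_0(-y)\}$.
\end{proof}

The next lemma is a quantitative version of a characterization of Euclidean planes due to Day \cite{day} and Schoenberg \cite{schoenberg}. The use of the minimal ellipse goes back to their proofs.

\begin{lemma}\label{rhombus}
Let $n$ be a norm on $\R^2$ and $\eta\ge0$. Suppose that $n(u+v)^2+n(u-v)^2\le4+\eta$ whenever $n(u)=n(v)=1$. Then there is a Euclidean norm $|\cdot|$ with $(1-C\eta)n\le|\cdot|\le n$.
\end{lemma}
\begin{proof}
By John's theorem \cite{john} there are a Euclidean norm with $|\cdot|\le n\le\sqrt2|\cdot|$, vectors $u_j$ with $|u_j|=n(u_j)=1$, and weights $c_j>0$ with sum $2$, such that $\sum c_j\langle u_j,\cdot\rangle^2=|\cdot|^2$. Testing this identity on a vector orthogonal to $u_1$, we find some $u_j$, say $u_2$, whose angle with $u_1$ is in $[\pi/4,3\pi/4]$.

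On the circle $S=\{n=1\}$ put $e(u)=1-|u|^2\ge0$. Let $u,v,m\in S$ and $u+v=\lambda m$. The hypothesis and the parallelogram law give
\begin{equation}\label{bisect}
\lambda^2e(m)=n(u+v)^2-|u+v|^2\le2e(u)+2e(v)+\eta.
\end{equation}
The points $\pm u_1,\pm u_2$, at which $e=0$, divide $S$ into arcs of angle at most $3\pi/4$. If $u,v$ are the ends of an arc of angle at most $3\pi/4$, then $\lambda=n(u+v)$ is bounded below by an absolute constant. Also $m$ divides the arc into two angles whose sines have ratio in $[1/\sqrt2,\sqrt2]$, so each is at least a fixed fraction of the whole. After an absolutely bounded number of such subdivisions we obtain a $1/4$-dense subset of $(S,n)$ on which $e\le C\eta$.

Let $m$ maximize $e$ on $S$, and take $u$ in this subset with $n(u-m)\le1/4$. Since $n(\frac32m-u)\le3/4$, there is $\lambda>3/2$ with $v=\lambda m-u\in S$. Now \eqref{bisect} gives $\frac94e(m)\le2e(m)+C\eta$, so $e\le C\eta$ on $S$.
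\end{proof}

\begin{prop}\label{functional}
There is a real-linear map $R_x:Y\to\C$ such that $\|R_x\|\le C$ and $|R_xTf-f(x)|\le C\eps$ for all $f\in S(A)$.
\end{prop}
\begin{proof}
By weak$^*$ compactness it suffices to obtain the estimate for $f$ in a finite set $\mathcal F\subset S(A)$. Let $h$ be adapted to $\mathcal F$, and put $z(\zeta)=\wT(\zeta h)$ for $\zeta\in\C$. By Lemmas \ref{odd} and \ref{seminorm}, $p(z(\zeta))=(1+O(\eps))|\zeta|$ and
\begin{equation}\label{circle}
p(z(\gamma_1)\pm z(\gamma_2))\le|\gamma_1\pm\gamma_2|+O(\eps),\qquad\gamma_1,\gamma_2\in\T.
\end{equation}

We first show that for every $y\in Y$ there is $\zeta\in\C$ with
\begin{equation}\label{onto}
p(y-z(\zeta))=O(\eps\|y\|),\qquad|\zeta|=p(y)+O(\eps\|y\|).
\end{equation}
Normalizing $y_1$ and $y_2$, one sees that $\|\wU y_1-\wU y_2\|\le3\|y_1-y_2\|+\eps\|y_2\|$. Hence
\[
|\zeta-\pi(z(\zeta)-y)|\le3\|y\|+2\eps|\zeta|.
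\]
So the continuous map $\zeta\mapsto\zeta-\pi(z(\zeta)-y)$ sends the closed disc of radius $4\|y\|$ into itself. By Brouwer's theorem $\pi(z(\zeta)-y)=0$ for some $\zeta$ in this disc, and \eqref{onto} follows from Lemma \ref{seminorm}.

Next we show that $z$ is nearly linear with respect to $p$. Put
\[
L\zeta=(\re\zeta)z(1)+(\im\zeta)z(i),\qquad n(\zeta)=p(L\zeta).
\]
Then $n(1)$ and $n(i)$ are $1+O(\eps)$, and $n(1\pm i)\le\sqrt2+O(\eps)$. For $-1\le s\le1$, convexity gives
\[
n(1+is)\ge2n(1)-n(1-is)\ge2-\sqrt2-O(\eps),
\]
and the same bound holds for $n(s+i)$. Thus $n(\zeta)\ge|\zeta|/3$, and $n$ is a norm. If $n(\zeta)=1$, then $\|L\zeta\|\le5$, and \eqref{onto} gives $\gamma\in\T$ with
\begin{equation}\label{near}
p(L\zeta-z(\gamma))=O(\eps).
\end{equation}
By \eqref{circle} and the parallelogram law in $\C$, the norm $n$ satisfies the hypothesis of Lemma \ref{rhombus} with $\eta=O(\eps)$. In view of the estimates for $n(1)$, $n(i)$ and $n(1\pm i)$, the resulting inner product differs from the usual one by $O(\eps)$. So $n(\zeta)=(1+O(\eps))|\zeta|$. Now let $\zeta\in\T$ and choose $\gamma\in\T$ satisfying \eqref{near}. By \eqref{circle},
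\[
|\zeta\pm1|\le|\gamma\pm1|+O(\eps),\qquad|\zeta\pm i|\le|\gamma\pm i|+O(\eps).
\]
Squaring gives $\gamma=\zeta+O(\eps)$. Consequently
\begin{equation}\label{linear}
p(L\zeta-z(\zeta))=O(\eps|\zeta|),\qquad\zeta\in\C.
\end{equation}

The Hahn--Banach theorem, applied to the real and imaginary parts of $L^{-1}$, gives a real-linear $R_x:Y\to\C$ with $R_xL\zeta=\zeta$ and $|R_xy|\le6p(y)$. By \eqref{linear} and \eqref{onto},
\[
R_xz(\zeta)=\zeta+O(\eps|\zeta|),\qquad|R_xy|=p(y)+O(\eps\|y\|).
\]
Let $f\in\mathcal F$, and write $f(x)=r\gamma_0$ with $r\ge0$ and $\gamma_0\in\T$. Put $\omega=R_xTf$. Then $|\omega|=r+O(\eps)$, and for every $\gamma\in\T$ we get from \eqref{upper} that
\[
|\omega-\gamma|\le\|Tf-T(\gamma h)\|+O(\eps)\le\max\{|r\gamma_0-\gamma|,1\}+O(\eps).
\]
Squaring this with $\gamma=\pm i\gamma_0$ gives $\im(\bar\gamma_0\omega)=O(\eps)$. With $\gamma=\gamma_0$ it gives $\re(\bar\gamma_0\omega)\ge-C\eps$. Hence $\omega=r\gamma_0+O(\eps)$.
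\end{proof}

Our second main result follows.

\begin{theorem}\label{uniform}
There is an absolute constant $C$ with the following property. Let $A$ be a uniform algebra, $Y$ a real Banach space, $\eps>0$, and $T:S(A)\to S(Y)$ an $\eps$-isometry. Then there is a real-linear map $R:Y\to\ell^\infty(\ch(A),\C)$ such that
\[
\bigl\|R\wT f-f|_{\ch(A)}\bigr\|\le C\eps\|f\|,\qquad\bigl|\|Ry\|-\|y\|\bigr|\le C\eps\|y\|
\]
for all $f\in A$ and $y\in Y$. Moreover
\[
M(T)+J(T)\le C\eps.
\]
\end{theorem}
\begin{proof}
We may assume that $\eps$ is small, since otherwise $R=0$ will do. Apply Proposition \ref{functional} to the pair given by Lemma \ref{regular}, and put $Ry=(R_xy)_{x\in\ch(A)}$. Then $\|R\|\le C$ and the first estimate holds. Every $y\in S(Y)$ is within $2\eps$ of some $Tf$, so the second holds too. For $f,g\in B(A)$ they give
\[
\|\wT f-\wT g\|=\|R\wT f-R\wT g\|+O(\eps)=\|f-g\|+O(\eps).
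\]
In the same way $\|\wT(f+g)-\wT f-\wT g\|=O(\eps)$.
\end{proof}

The order $\eps$ is optimal for every $A$. To see this, take $f,g\in S(A)$ with $\|f-g\|=\eps$, and let $T$ send $f$ to $g$ and fix all other points. This is an $\eps$-isometry with $M(T)\ge\eps$. The following example shows that one cannot ask for $T$ to be close to a linear map from $A$ to $Y$, as one can for surjective $\eps$-isometries of whole spaces. It uses a familiar deformation from the theory of the gap between subspaces (cf. \cite{ko}).

\begin{example}
Let $q:\ell^\infty\to\ell^\infty/c_0$ be the quotient map, with complex scalars. For $0\le\eps<1/8$ put
\[
Y_\eps=\{(u,v)\in\ell^\infty\oplus_\infty(\ell^\infty/c_0):qu-\eps v\in\C\,q1\}.
\]
Then $A=Y_0=c\oplus_\infty(\ell^\infty/c_0)$ is a unital commutative $C^*$-algebra, hence a uniform algebra. Each $v$ has a lifting $w\in\ell^\infty$ of the same norm. The assignments $(u,v)\mapsto(u\pm\eps w,v)$, followed by normalization, send each of $S(A)$ and $S(Y_\eps)$ into the other and move points by at most $2\eps$. This gives a $4\eps$-isometry $T:S(A)\to S(Y_\eps)$.

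For $\eps>0$ the space $Y_\eps$ is isomorphic to $\ell^\infty\oplus\C$, so it is injective. The space $A$ is not injective, because it contains a complemented copy of $c_0$. Thus $A$ and $Y_\eps$ are not isomorphic even as real spaces. A real-linear map within $1/2$ of $T$ on $S(A)$ would be bounded below and, by Riesz's lemma, onto. So no such map exists.
\end{example}

\section{Remarks}\label{sec6}

The multiplication of $A$ is not used in Section \ref{sec5}. Theorem \ref{uniform} holds, with the same constant, for every closed complex subspace of $C(K)$ which has a norming set of points with the peaking property stated at the start of that section. That set then replaces $\ch(A)$.

The iteration of Section \ref{sec4} is unnecessary if $X$ is uniformly convex. By Lemma \ref{flat} the vector $w_0$ is $24\eps$-extremal. If $24\eps\le c_1M^4$, then Lemmas \ref{return} and \ref{descent} give
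\[
\|w_0+Gw_0\|\ge2-O(\eps/M),\qquad\|w_0-Gw_0\|\ge c_1M^4.
\]
So if the modulus of convexity of $X$ is at least $ks^q$ for $0<s\le2$, then $M(T)\le C(k,q)\,\eps^{1/(4q+1)}$ for every target $Y$.

The natural common strengthening of Theorems \ref{main} and \ref{uniform} is the estimate $M(T)+J(T)\le C\eps$ for all Banach spaces. We have neither proved nor disproved it, and we do not claim that the rate in Theorem \ref{main} is sharp. The logarithm arises in Lemma \ref{flat}(ii), where the error is multiplied each time a direction is added. It remains open whether $M(T)\le C\eps^{\gamma}$ holds for all Banach spaces with some absolute $\gamma>0$.

\begin{thebibliography}{99}

\bibitem{banakh}
T.~Banakh, \emph{Every 2-dimensional Banach space has the Mazur--Ulam property}, Linear Algebra Appl. {\bf 632} (2022), 268--280.

\bibitem{br}
A.~Browder, \emph{Introduction to function algebras}, W.~A.~Benjamin, New York--Amsterdam, 1969.

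\bibitem{cchmp}
D.~Cabezas, M.~Cueto-Avellaneda, D.~Hirota, T.~Miura and A.~M.~Peralta, \emph{Every commutative JB$^*$-triple satisfies the complex Mazur--Ulam property}, arXiv:2201.06307.

\bibitem{chengdong}
L.~Cheng and Y.~Dong, \emph{On a generalized Mazur--Ulam question: extension of isometries between unit spheres of Banach spaces}, J. Math. Anal. Appl. {\bf 377} (2011), 464--470.

\bibitem{day}
M.~M.~Day, \emph{Some characterizations of inner-product spaces}, Trans. Amer. Math. Soc. {\bf 62} (1947), 320--337.

\bibitem{fan}
K.~Fan, \emph{A minimax inequality and applications}, in: Inequalities III, Academic Press, New York, 1972, 103--113.

\bibitem{gevirtz}
J.~Gevirtz, \emph{Stability of isometries on Banach spaces}, Proc. Amer. Math. Soc. {\bf 89} (1983), 633--636.

\bibitem{hatori}
O.~Hatori, \emph{The Mazur--Ulam property for uniform algebras}, Studia Math. {\bf 265} (2022), 227--239; arXiv:2107.01515.

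\bibitem{HOST}
O.~Hatori, S.~Oi and R.~Shindo Togashi, \emph{Tingley's problems on uniform algebras}, J. Math. Anal. Appl. {\bf 503} (2021), 125346.

\bibitem{john}
F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R.~Courant, Interscience, New York, 1948, 187--204.

\bibitem{ko}
N.~J.~Kalton and M.~I.~Ostrovskii, \emph{Distances between Banach spaces}, Forum Math. {\bf 11} (1999), 17--48.

\bibitem{liuzhang}
R.~Liu and L.~Zhang, \emph{On extension of isometries and approximate isometries between unit spheres}, J. Math. Anal. Appl. {\bf 352} (2009), 749--761.

\bibitem{moriozawa}
M.~Mori and N.~Ozawa, \emph{Mankiewicz's theorem and the Mazur--Ulam property for $C^*$-algebras}, Studia Math. {\bf 250} (2020), 265--281.

\bibitem{os}
M.~Omladi\v c and P.~\v Semrl, \emph{On non linear perturbations of isometries}, Math. Ann. {\bf 303} (1995), 617--628.

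\bibitem{openai}
OpenAI, \emph{A positive solution to Tingley's problem}, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{schoenberg}
I.~J.~Schoenberg, \emph{A remark on M.~M.~Day's characterization of inner-product spaces and a conjecture of L.~M.~Blumenthal}, Proc. Amer. Math. Soc. {\bf 3} (1952), 961--964.

\bibitem{tingley}
D.~Tingley, \emph{Isometries of the unit sphere}, Geom. Dedicata {\bf 22} (1987), 371--378.

\bibitem{vaisala}
J.~V\"ais\"al\"a, \emph{A proof of the Mazur--Ulam theorem}, Amer. Math. Monthly {\bf 110} (2003), 633--635.

\bibitem{vestfrid}
I.~A.~Vestfrid, \emph{Near-isometries of the unit sphere}, Ukr. Mat. Zh. {\bf 72} (2020), no.~4, doi:10.37863/umzh.v72i4.6049.

\bibitem{vogt}
A.~Vogt, \emph{Maps which preserve equality of distance}, Studia Math. {\bf 45} (1973), 43--48.

\end{thebibliography}
\end{document}
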